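\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Holonomy Asymptotics along Quartic Differential Rays\\ via the Argument Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonzero holomorphic quartic differential $q$ on a closed Riemann surface defines a ray $tq$ in the $\operatorname{PSp}(4,\R)$-Hitchin component. Ma showed that the singular values and eigenvalues of the holonomy along this ray grow at exponential rates given by periods of $q^{1/4}$ along flat geodesics. We give a short proof, with no planar model, no Stokes matrices and no estimate on the harmonic metric near the zeros of $q$. One component of every real flat section obeys the argument principle, and this forces an integer that measures the growth of the section to be monotone along geodesics. The same proof applies to $n$-differential rays in the $\operatorname{PSL}(n,\R)$-Hitchin component for every $n\geq2$.
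\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a closed Riemann surface of genus at least two, with canonical bundle $K$. By solving the self-duality equations \cite{Hitchin87,Simpson}, Hitchin \cite{Hitchin92} parametrized a component of the $\operatorname{PSL}(n,\R)$-character variety of $\pi_1(X)$ by tuples of holomorphic differentials of degrees $2,\dots,n$. The Higgs bundle is called cyclic when only the differential of degree $n$ is nonzero. For $n=4$ the corresponding representations lie in $\operatorname{PSp}(4,\R)$, and Labourie \cite{Labourie} proved that they fill its Hitchin component as $X$ varies.

The parametrization passes through a nonlinear PDE, so one cannot read the holonomy off the differential. One can, however, do so asymptotically along a ray. For $n=2$ this goes back to Wolf \cite{Wolf}. Paths avoiding the zeros of the differential were treated by Loftin \cite{Loftin} for $n=3$, by Collier and Li \cite{CL} for all $n$, and by Mochizuki \cite{Mochizuki} for more general Higgs bundles. Most closed flat geodesics do pass through zeros. Loftin, Tamburelli and Wolf \cite{LTW} handled these for $n=3$ by studying the Stokes matrices of a polynomial model, and Reid \cite{Reid} found a simpler argument using convex projective geometry. Ma \cite{Ma} then settled the case $n=4$ by the first of these methods. Our purpose is to give a simpler proof of Ma's theorem.

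Nothing in our argument depends on the rank, so we fix $n\geq2$ and a nonzero $q\in H^0(X,K^n)$. For $t>0$, let $D_t$ be the flat connection of the cyclic Higgs bundle determined by $tq$, and let $\Hol_t$ be its holonomy. Let $c_\gamma$ be a closed geodesic of the singular flat metric $|q|^{2/n}$ that represents a nontrivial $\gamma\in\pi_1(X)$, based at a point where $q\neq0$. Let $c_1,\dots,c_\ell$ be its saddle connections. (If $c_\gamma$ meets no zero, take $\ell=1$ and $c_1=c_\gamma$.) Denote by
\[
v_{i,1}\geq v_{i,2}\geq\dots\geq v_{i,n}
\]
the numbers $-2\re\int_{c_i}\varphi$, where $\varphi$ runs over the $n$-th roots of $q$ along $c_i$.

\begin{theorem}\label{thm:main}
Let $\|\cdot\|$ be any fixed matrix norm and let $\Lambda$ denote the spectral radius. For $k=1,\dots,n$,
\[
\lim_{t\to+\infty}\frac{\log\bigl\|\bigwedge^k\Hol_t(c_\gamma)\bigr\|}{t^{1/n}}
=\lim_{t\to+\infty}\frac{\log\Lambda\bigl(\bigwedge^k\Hol_t(c_\gamma)\bigr)}{t^{1/n}}
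=\sum_{i=1}^{\ell}\sum_{j=1}^kv_{i,j}.
\]
\end{theorem}

The case $n=4$ is \cite[Theorem~1.1]{Ma}. The zeros of $q$ may have any order and the saddle connections any direction. The extension to higher rank is proposed in \cite{Ma} as a direction for future work, and we know of no earlier proof for $n\geq5$.

\begin{corollary}\label{cor:main}
Let $\sigma_1\geq\dots\geq\sigma_n$ denote singular values and $|\lambda_1|\geq\dots\geq|\lambda_n|$ moduli of eigenvalues. For $k=1,\dots,n$,
\[
\lim_{t\to+\infty}\frac{\log\sigma_k(\Hol_t(c_\gamma))}{t^{1/n}}
=\lim_{t\to+\infty}\frac{\log|\lambda_k(\Hol_t(c_\gamma))|}{t^{1/n}}
=\sum_{i=1}^{\ell}v_{i,k}.
\]
\end{corollary}

As in \cite{LTW,Ma}, the second limit gives the endpoint of the ray in Parreau's Weyl-chamber length compactification \cite{Parreau}.

\subsection*{Outline of the proof and future directions}

The difficulty is to rule out cancellation: a flat section that grows quickly along one saddle connection might decay along the next. Ma does this by comparing the harmonic metric near each zero with the planar model of \cite{TW}. The Stokes matrices of the model are computed from the work of Guest, Its and Lin \cite{GIL}, and their products are examined case by case, in the standard representation and again in its second exterior power.

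We replace all of these steps by one winding number. For real flat sections $s_t$, a subsequence of $t^{-1/n}\log|s_t|$ converges away from the zeros to a function $u$, which is locally a maximum of affine functions. The last component of $s_t$ solves an equation $\bar\partial f=A\bar f$, so its winding number around any small circle is nonnegative. On the other hand, this winding number can be computed from $u$ and the signs of the dominant terms. The resulting inequality (Proposition~\ref{prop:winding}) restricts the shape of $u$ at every point, zeros included.

It follows that if $u$ starts along a geodesic with one of the $k$ largest available slopes, then it keeps one of the $k$ largest slopes all the way. The min--max principle turns this into a lower bound for the $k$-th singular value. These bounds are sharp because the determinant is one, and the Cayley--Hamilton theorem converts them into statements about eigenvalues.

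Several ingredients are borrowed. The estimate away from the zeros is due to Collier and Li \cite{CL} (see also \cite{Mochizuki}), and we include a short proof of the weak form that we need. Reid \cite{Reid} already showed, for $n=3$ and by a different mechanism, that estimates away from the zeros can suffice. The argument principle for $\bar\partial f=A\bar f$ is classical \cite{Bers,Vekua}. For $n=4$ it reduces to a transversality computation similar to those behind Baraglia's projective structures \cite[\S3.5]{BaragliaThesis}. Monotone integer invariants come from Sturm's oscillation theory; see \cite{MPS} for cyclic systems of ODEs. The matrix inequality in the last step appears in \cite{Bochi}. Apart from standard analysis, the only results we use without proof are the existence and symmetry of the harmonic metric and, when $n\neq4$, the similarity principle.

Our method yields exponential rates only. It does not produce the Stokes constants or the leading coefficients computed in \cite{Ma}. It would be interesting to find a substitute for it in the sub-cyclic case, where the last component no longer satisfies an equation of its own.

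\subsection*{Organization}

Section~\ref{sec:prelim} fixes notation and proves the argument principle. Section~\ref{sec:away} describes flat sections away from the zeros. Section~\ref{sec:near} proves the winding inequality, and Section~\ref{sec:hol} deduces the main results.

\section{Preliminaries and notations}\label{sec:prelim}

Throughout, $T=t^{1/n}$. We write $Z$ for the zero set of $q$, both on $X$ and on its universal cover $\widetilde X$. The letters $C$ and $\eta$ denote positive constants independent of $t$, which may change from line to line.

\subsection{Cyclic Higgs bundles in the Hitchin section}

Choose $K^{1/2}$ and put
\[
E=\bigoplus_{j=1}^nK^{m_j},\qquad m_j=\frac{n+1}2-j.
\]
The Higgs field $\phi_t$ maps $K^{m_j}$ to $K^{m_{j+1}}\otimes K$ by the identity for $j<n$, and maps $K^{m_n}$ to $K^{m_1}\otimes K$ by $tq$. There is a unique harmonic metric $h_t$ inducing the trivial metric on $\det E$ \cite{Hitchin87,Simpson,Hitchin92}. It has the form $\operatorname{diag}(h_1,\dots,h_n)$ with $h_jh_{n+1-j}=1$ \cite{Baraglia,CL}. The connection $D_t=\nabla_{h_t}+\phi_t+\phi_t^*$ is flat and induces the trivial connection on $\det E$. Lengths of vectors in $E$ are measured with $h_t$.

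In a local coordinate $z$ we use the frame $(\dd z^{m_j})_j$ and read indices modulo $n$. Put $q_j=1$ for $1\le j<n$ and $q_n=tq/\dd z^n$. The Hitchin equation is
\begin{equation}\label{eq:hitchin}
\partial\bar\partial\log h_j=|q_{j-1}|^2\frac{h_j}{h_{j-1}}-|q_j|^2\frac{h_{j+1}}{h_j},
\end{equation}
where $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. A section $s=\sum_js_j\,\dd z^{m_j}$ is flat if and only if
\begin{equation}\label{eq:flat}
\partial s_j+(\partial\log h_j)s_j+q_{j-1}s_{j-1}=0,\qquad
\bar\partial s_j+\bar q_j\frac{h_{j+1}}{h_j}s_{j+1}=0 .
\end{equation}
The antilinear isometric involution $(s_j)_j\mapsto(h_j^{-1}\bar s_{n+1-j})_j$ exchanges the two sets of equations in \eqref{eq:flat}. Its fixed vectors are called \emph{real}. They form a $D_t$-invariant real form of $E$.

\subsection{The argument principle for real flat sections}

\begin{lemma}\label{lem:argument}
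Let $s$ be a real flat section near a closed coordinate disc, and suppose that $s_n$ has no zero on the boundary circle. Then the variation of $\arg s_n$ along this circle, traversed counterclockwise, is nonnegative.
\end{lemma}

\begin{proof}
Since $s$ is real, $h_1s_1=\bar s_n$. The second equation of \eqref{eq:flat} for $j=n$ therefore reads
\[
\bar\partial s_n=-\bar q_nh_n^{-1}\,\bar s_n .
\]
The similarity principle \cite{Bers}, \cite[Chapter~III]{Vekua} states that a $C^1$ solution of $\bar\partial f=A\bar f$ on a disc, with $A$ bounded, is of the form $e^gF$ with $g$ continuous and $F$ holomorphic. We apply it on a slightly larger disc. Then $s_n$ has the same winding number as a holomorphic function.
\end{proof}

\begin{remark}
For $n=4$ there is a direct proof. At a zero of $s_4$ we also have $s_1=0$, so \eqref{eq:flat} gives $\bar\partial s_4=0$ and $\partial s_4=-s_3$. If $s_3$ vanished there, so would $s_2$, and the flat section $s$ would be identically zero. Hence every zero of $s_4$ has positive Jacobian $|s_3|^2$, and so has index $+1$.
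\end{remark}

\subsection{The induced flat metric}

A local coordinate $w$ away from $Z$ is \emph{natural} if $q=(-\dd w)^n$. (The sign is only for convenience.) It is unique up to translations and multiplication by $n$-th roots of unity, and $|q|^{2/n}=|\dd w|^2$. A \emph{mode} is an angle $\alpha\in\frac{2\pi}n\Z/2\pi\Z$. To it we attach the linear function
\[
f_\alpha(w)=2\re(e^{-\ii\alpha}w).
\]
The $n$ forms $\dd f_\alpha$ are exactly the forms $-2\re\varphi$ with $\varphi^n=q$. Let $\mu_1(\theta)\geq\dots\geq\mu_n(\theta)$ be their values $2\cos(\theta-\alpha)$ on the unit vector $e^{\ii\theta}$. These values sum to zero.

Suppose that $q$ vanishes to order $d\geq0$ at $p$. Choose a coordinate $z$ centred at $p$ such that the branches of $w=z^{(n+d)/n}$ are natural. Writing $w=re^{\ii\theta}$ gives polar coordinates at $p$, with $\theta$ in the circle of directions
\[
C_p=\R\big/\tfrac{2\pi(n+d)}n\Z .
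\]
A piecewise straight path is a \emph{geodesic} if, at each interior point $p$, its backward and forward directions are at distance at least $\pi$ in $C_p$. For a unit speed geodesic $c$ with direction $\theta(\tau)$ at time $\tau$, set
\[
V_k(c)=\int\mu_k(\theta(\tau))\,\dd\tau .
\]
Then $\sum_kV_k(c)=0$ and $V_k(c_\gamma)=\sum_iv_{i,k}$.

\section{Flat sections away from the zeros}\label{sec:away}

Let $w$ be a natural coordinate. In the coordinate $z=-Tw$ all the $q_j$ equal $1$. In this section $h_j$ refers to this coordinate, and we call the unitary frame $(h_j^{-1/2}\dd z^{m_j})_j$ the \emph{natural frame}.

\subsection{Comparison with the constant model}

\begin{lemma}[cf.\ \cite{CL,Mochizuki}]\label{lem:decay}
Near each point outside $Z$, the functions $\log h_j$ and their first derivatives in $w$ are $O(e^{-\eta T})$.
\end{lemma}

\begin{proof}
We work on a closed disc $|w|\le R$ disjoint from $Z$, with $T\geq1$ and $\Delta=\partial_w\partial_{\bar w}$. Put $x_j=\log(h_{j+1}/h_j)$. Then $\sum_jx_j=0$, and \eqref{eq:hitchin} gives $\Delta x_j=T^2(2e^{x_j}-e^{x_{j-1}}-e^{x_{j+1}})$. Hence the function
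\[
F=\sum_j(e^{x_j}-1)=\sum_j(e^{x_j}-1-x_j)\geq0
\]
satisfies
\[
\Delta F\geq\sum_je^{x_j}\Delta x_j=T^2\sum_j(e^{x_j}-e^{x_{j+1}})^2 .
\]
Let $M=\max_j|e^{x_j}-1|$. Since $1$ lies between the least and the greatest of the $e^{x_j}$, the last sum is at least $M^2/n^2$. Clearly $F\le nM$. We also have $F\le CM^2$, by Taylor's formula if $M\le\frac12$ and by the previous bound otherwise. Therefore
\[
\Delta F\geq\eta T^2(F+F^2).
\]

For $C_1$ large, $B_1=C_1(R^2-|w|^2)^{-2}$ satisfies $\Delta B_1\le\eta B_1^2$ and blows up at the boundary. The maximum principle gives $F\le B_1$, so $F\le C_2$ on $|w|\le R/2$, uniformly in $t$. For $\varepsilon$ small, $B_2=C_2\exp\bigl(\varepsilon T(|w|^2-R^2/4)\bigr)$ satisfies $\Delta B_2\le\eta T^2B_2$ on this smaller disc. Thus $F\le B_2$ there, and $F$ is exponentially small on $|w|\le R/4$.

The same then holds for the $x_j$, for the $\log h_j$ (whose sum is zero), and for $\Delta\log h_j$ by \eqref{eq:hitchin}. The interior gradient estimate for the Poisson equation completes the proof.
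\end{proof}

Let $U$ be the cyclic shift, $(Us)_j=s_{j-1}$. For a mode $\alpha$, represented in $[0,2\pi)$, let $e_\alpha$ be the vector with components $e^{-\ii m_j\alpha}$ in the natural frame. Then $Ue_\alpha=e^{-\ii\alpha}e_\alpha$. The $e_\alpha$ are real and form an orthogonal basis. The last component of $e_\alpha$ is
\begin{equation}\label{eq:last}
e^{\ii(n-1)\alpha/2}=\pm e^{-\ii\alpha/2}.
\end{equation}

\begin{proposition}\label{prop:model}
Every $x\notin Z$ is the centre of a disc $|w|<R$ with the following property. If $s$ is a real $D_t$-flat section with $s(x)=\sum_\alpha a_\alpha e_\alpha$, then in the natural frame
\[
s=\sum_\alpha a_\alpha e^{Tf_\alpha}e_\alpha+o\Bigl(\max_\alpha|a_\alpha|e^{Tf_\alpha}\Bigr)\qquad\text{as }t\to+\infty,
\]
uniformly on the disc and in $s$.
\end{proposition}

\begin{proof}
By \eqref{eq:flat} and Lemma~\ref{lem:decay}, flat sections near $x$ satisfy
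\[
\dd s=\bigl(TU\,\dd w+TU^{-1}\dd\bar w+O(e^{-\eta T})\bigr)s .
\]
The sum $s^0=\sum_\alpha a_\alpha e^{Tf_\alpha}e_\alpha$ solves this equation without the error term, and $s^0(x)=s(x)$. Along a radius, its coefficient matrix has norm at most $2T$. Gronwall's inequality gives
\[
|s-s^0|\le Ce^{(2R-\eta)T}|s(x)|,\qquad |s^0|\geq e^{-2RT}|s(x)| .
\]
If $4R<\eta$, then $|s-s^0|=o(|s^0|)$. Finally, $|s^0|$ is comparable to $\max_\alpha|a_\alpha|e^{Tf_\alpha}$ by orthogonality.
\end{proof}

\subsection{The limit function and its walls}\label{sec:limit}

Fix $x\in\widetilde X\setminus Z$, a sequence $t\to+\infty$, and real $D_t$-flat sections $s_t$ on $\widetilde X$ with $|s_t(x)|=1$. Cover $\widetilde X\setminus Z$ by countably many discs as in Proposition~\ref{prop:model}, one of them centred at $x$. Pass to a subsequence such that, on every disc, each real coefficient $a_\alpha$ has a fixed sign or is always zero, and $T^{-1}\log|a_\alpha|$ has a limit $b_\alpha\in[-\infty,+\infty]$. On each disc we then have
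\begin{equation}\label{eq:u}
u:=\lim T^{-1}\log|s_t|=\max_\alpha(b_\alpha+f_\alpha).
\end{equation}
On a given disc, $u$ is either finite or identically infinite. Since $u(x)=0$ and $\widetilde X\setminus Z$ is connected, $u$ is finite everywhere.

A mode $\alpha$ is \emph{active} at $y$ if it attains the maximum in \eqref{eq:u} at $y$. Equivalently, the one-sided derivative of $u$ at $y$ in the direction $\alpha$ equals $2$, so the notion does not depend on the disc. The points with exactly two active modes form straight segments, which we call \emph{walls}.

Let $\psi_t$ be the last component of $s_t$ in the natural frame. A change of natural coordinate multiplies $\psi_t$ by a constant. So the variation of $\arg\psi_t$ along a path in $\widetilde X\setminus Z$ is well defined whenever $\psi_t$ does not vanish on the path.

\begin{lemma}\label{lem:wall}
Suppose that at most two modes are active at $y\notin Z$. Then $y$ has a neighbourhood on which $\psi_t\neq0$ for large $t$, and on which the following hold.
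\begin{enumerate}
\item If one mode is active at $y$, the variation of $\arg\psi_t$ along any path tends to $0$.
\item If two modes $\alpha,\beta$ are active at $y$, the variation of $\arg\psi_t$ along any path from the $\alpha$-side of the wall to the $\beta$-side tends to one and the same number $\omega$. It satisfies
\[
0<|\omega|<\pi,\qquad \omega\equiv\frac{\alpha-\beta}2\pmod\pi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Near $y$ the inactive modes are negligible in Proposition~\ref{prop:model}. In the second case, \eqref{eq:last} gives
\[
\psi_t=A_\alpha\xi_\alpha+A_\beta\xi_\beta+o(A_\alpha+A_\beta),\qquad
A_\alpha=|a_\alpha|e^{Tf_\alpha},\quad\xi_\alpha=\pm e^{-\ii\alpha/2},
\]
and likewise for $\beta$, with signs independent of $t$. The numbers $\xi_\alpha$ and $\xi_\beta$ are linearly independent over $\R$. Hence, for large $t$, $\psi_t$ takes its values in the open half-plane centred on the direction $\xi_\alpha+\xi_\beta$. Its direction tends to $\xi_\alpha$ on the $\alpha$-side and to $\xi_\beta$ on the $\beta$-side. So $\omega$ is the angle from $\xi_\alpha$ to $\xi_\beta$. The first case is the same with a single term.
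\end{proof}

We call the crossing of a wall \emph{positive} or \emph{negative} according to the sign of $\omega$. By the lemma, this sign is constant along the wall. It changes when the wall is crossed in the opposite direction.

\section{Local analysis near the zeros}\label{sec:near}

We keep $s_t$ and $u$ as in Section~\ref{sec:limit}. Fix $p\in\widetilde X$, and let $d\geq0$ be the order of $q$ at $p$. Regular points are included, as the case $d=0$.

\subsection{The shape of the limit function}

\begin{lemma}\label{lem:shape}
The function $u$ extends continuously to $p$. There is a nonempty set $\mathcal A\subset C_p$ of multiples of $2\pi/n$ such that $\delta(\theta):=\dist(\theta,\mathcal A)$ is at most $\pi$ and
\[
u=u(p)+2r\cos\delta(\theta)\qquad\text{for all small }r .
\]
\end{lemma}

\begin{proof}
Cover a small punctured disc about $p$ by finitely many open sectors of angle less than $\pi$. On each sector $u$ is locally convex by \eqref{eq:u}, hence convex. At every point it has a supporting function of the form $b+f_\alpha$, and $b$ is determined by $\alpha$. So on the whole sector $u$ is the maximum of at most $n$ such functions. In particular $u$ has a limit $u(p)$ at the vertex, and overlapping sectors give the same limit. For small $r$, only the functions with $b=u(p)$ matter.

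Thus $u=u(p)+2r\cos\delta(\theta)$, where $\delta\colon C_p\to[0,\pi]$ is locally the minimum of some of the functions $\dist(\theta,\alpha+2\pi\Z)$. Such a $\delta$ is piecewise linear with slopes $\pm1$. Each of its local minima is a local minimum of one of these functions, so it is a zero of $\delta$ and a multiple of $2\pi/n$. Therefore $\delta$ is the distance to its zero set.
\end{proof}

The components of $C_p\setminus\mathcal A$ are called \emph{gaps}. A gap $G=(\alpha,\beta)$ has length $2\pi j_G/n$ for an integer $j_G$, and
\begin{equation}\label{eq:sizes}
1\le j_G\le n,\qquad\sum_Gj_G=n+d .
\end{equation}
Near $p$, the function $u-u(p)$ equals $f_\alpha$ over the first half of $G$ and $f_\beta$ over the second half. If $j_G<n$, the ray bisecting $G$ is a wall. If $j_G=n$, then $f_\alpha=f_\beta$ and there is no wall. Along every ray from $p$ that is not one of these walls, exactly one mode is active near $p$.

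\subsection{The winding inequality}

Define the \emph{cost} of a gap $G$ by
\[
\kappa_G=\begin{cases}
j_G&\text{if $G$ has a wall whose counterclockwise crossing is negative,}\\
j_G-1&\text{otherwise.}
\end{cases}
\]

\begin{proposition}\label{prop:winding}
The costs are nonnegative and $\sum_G\kappa_G\le n-1$.
\end{proposition}

\begin{proof}
Nonnegativity is clear. Fix a small circle about $p$. By Lemma~\ref{lem:wall} and compactness, $\psi_t$ has no zero on it for large $t$. The variation of $\arg\psi_t$ along the arc over a gap $G$ tends to a limit $\omega_G$. If $j_G=n$, then $\omega_G=0$. Otherwise $\omega_G\equiv-\pi j_G/n\pmod\pi$ and $|\omega_G|<\pi$. So $\omega_G=\pi-\pi j_G/n$ for a positive crossing, and $\omega_G=-\pi j_G/n$ for a negative one. In all three cases
\[
\omega_G=\pi\Bigl(\frac{n-1}n\,j_G-\kappa_G\Bigr).
\]

Now return to the regular coordinate $z$ at $p$, with $w=z^{(n+d)/n}$. The last component of $s_t$ in the frame $(\dd z^{m_j})_j$ is a positive function times $\psi_t\cdot(-\dd w/\dd z)^{-(n-1)/2}$. The argument of $\dd w/\dd z$ increases by $2\pi d/n$ around the circle. By \eqref{eq:sizes}, the variation of the argument of this component therefore tends to
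\[
\sum_G\omega_G-\frac{\pi(n-1)d}n=\pi\Bigl(n-1-\sum_G\kappa_G\Bigr).
\]
This number is nonnegative by Lemma~\ref{lem:argument}.
\end{proof}

For example, suppose that $n=4$ and that $u$ has slope $-2$ along some ray from $p$. This ray bisects a gap of length $2\pi$, whose cost is $3$. All other gaps then have cost $0$, and so have length $\pi/2$. Hence $u$ has the largest possible slope $\mu_1(\theta)$ in every direction $\theta$ at distance at least $\pi$ from the ray. We now extend this observation to the other slopes.

\subsection{The level of a direction}

Let $\theta\in C_p$. Put $\theta^+=\theta+\varepsilon$, where $\varepsilon>0$ is so small that $(\theta,\theta^+]$ contains no multiple of $\pi/n$. The $n$ numbers $\cos(\theta^+-\alpha)$ are distinct. We number the modes from $1$ to $n$ in decreasing order of these values. The numbering does not depend on $\varepsilon$, and by continuity the $k$-th mode has slope $\mu_k(\theta)$ in the direction $\theta$.

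Suppose that $\theta$ is the direction of the wall of a gap $G=(\alpha,\beta)$. Then the $j_G-1$ multiples of $2\pi/n$ inside $G$ come first, $\beta$ has number $j_G$, and $\alpha$ has number $j_G+1$.

\begin{definition}
If one mode is active along the ray from $p$ in the direction $\theta$, the \emph{level} $\nu(p,\theta)$ is the number of that mode. If the ray is a wall, whose two modes have numbers $j$ and $j+1$, then $\nu(p,\theta)=j$ when its counterclockwise crossing is positive, and $\nu(p,\theta)=j+1$ when it is negative.
\end{definition}

In either case the level is the number of an active mode. Consequently
\begin{equation}\label{eq:slope}
\text{the slope of $u$ at $p$ in the direction $\theta$ is }\mu_{\nu(p,\theta)}(\theta).
\end{equation}

\begin{lemma}\label{lem:reverse}
Let $y\neq p$ be a point close to $p$ on the ray in the direction $\theta$. Then
\[
\nu(y,\theta)=\nu(p,\theta),\qquad\nu(y,\theta+\pi)=n+1-\nu(p,\theta).
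\]
\end{lemma}

\begin{proof}
The active modes, and the sign of the crossing if the ray is a wall, are constant along the ray near $p$. This gives the first equality. Replacing $\theta$ by $\theta+\pi$ reverses the numbering of the modes, which gives the second equality when one mode is active.

For a wall, the numbers $j,j+1$ become $n+1-j,n-j$. A counterclockwise circle about $y$ crosses the wall once in each direction, so the sign changes as well. Thus level $j$ becomes $n+1-j$, and level $j+1$ becomes $n-j$.
\end{proof}

\begin{proposition}\label{prop:opposite}
If $\theta_0$ and $\theta_1$ are at distance at least $\pi$ in $C_p$, then
\[
\nu(p,\theta_0)+\nu(p,\theta_1)\le n+1 .
\]
\end{proposition}

\begin{proof}
Use the same $\varepsilon$ for both directions. Write $\nu_i=\nu(p,\theta_i)$, and let $G_i$ be the gap containing $\theta_i^+$. If $\theta_i$ is the direction of a wall, then $\nu_i-1=\kappa_{G_i}$ by definition. Otherwise $\nu_i-1$ is the number of multiples of $2\pi/n$ in the open interval $I_i\subset G_i$ with centre $\theta_i^+$ and radius $\delta(\theta_i^+)$. This number is at most $j_{G_i}-1$. In both cases $\nu_i-1\le\kappa_{G_i}$, so Proposition~\ref{prop:winding} proves the claim if $G_0\neq G_1$.

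Suppose that $G_0=G_1=(\alpha,\beta)$, say with $\alpha<\theta_0^+<\theta_1^+<\beta$. A wall of this gap would be at distance less than $\pi$ from every point of $[\alpha,\beta]$. So neither $\theta_i$ is the direction of a wall. The radii of $I_0$ and $I_1$ add up to at most
\[
(\theta_0^+-\alpha)+(\beta-\theta_1^+)\le2\pi-\pi\le\theta_1^+-\theta_0^+ ,
\]
so these intervals are disjoint. The gap contains at most $n-1$ multiples of $2\pi/n$, and hence $(\nu_0-1)+(\nu_1-1)\le n-1$.
\end{proof}

\section{Asymptotic holonomy}\label{sec:hol}

\subsection{Transport along a geodesic segment}

Let $c\colon[0,L]\to\widetilde X$ be a unit speed geodesic whose endpoints $x$ and $y$ lie outside $Z$. Let $\theta(\tau)$ be its forward direction at time $\tau$, and let $P_t$ be the parallel transport of $D_t$ along $c$.

\begin{proposition}\label{prop:monotone}
For $s_t$ and $u$ as in Section~\ref{sec:limit}, the level $\nu(\tau)=\nu(c(\tau),\theta(\tau))$ is non-increasing on $[0,L)$. If $\nu(0)\le k$, then $u(y)-u(x)\geq V_k(c)$.
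\end{proposition}

\begin{proof}
Fix $\tau$ and put $p=c(\tau)$. If $\tau'$ is slightly larger than $\tau$, then $\nu(\tau')=\nu(\tau)$ by Lemma~\ref{lem:reverse}. If $\tau'$ is slightly smaller than $\tau$, then $c(\tau')$ lies on the ray from $p$ in the backward direction $\theta_0$ of $c$. Lemma~\ref{lem:reverse} and Proposition~\ref{prop:opposite} give
\[
\nu(\tau')=n+1-\nu(p,\theta_0)\geq\nu(\tau).
\]
So $\nu$ is non-increasing.

By Lemma~\ref{lem:shape} and compactness, $u\circ c$ is continuous and piecewise affine. If $\nu(0)\le k$, then \eqref{eq:slope} shows that its right derivative is $\mu_{\nu(\tau)}(\theta(\tau))\geq\mu_k(\theta(\tau))$. Integrating gives the claim.
\end{proof}

\begin{theorem}\label{thm:segment}
For $k=1,\dots,n$, the singular values of $P_t$ with respect to $h_t$ satisfy
\[
\lim_{t\to+\infty}T^{-1}\log\sigma_k(P_t)=V_k(c).
\]
\end{theorem}

\begin{proof}
Number the modes at $x$ using the direction $\theta(0)$. Let $W_t\subset E_x$ be the real span of the $e_\alpha$ for the first $k$ modes. Choose a unit vector in $W_t$ whose image under $P_t$ is shortest, and extend it to a real flat section $s_t$. The min--max principle, applied on the real form of $E$, gives
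\[
\sigma_k(P_t)\geq|s_t(y)| .
\]
Given any sequence $t\to+\infty$, pass to a subsequence as in Section~\ref{sec:limit}. On the disc centred at $x$, only the first $k$ modes have nonzero coefficients. Since the level is the number of an active mode, $\nu(0)\le k$. Proposition~\ref{prop:monotone} now gives $\lim T^{-1}\log|s_t(y)|=u(y)\geq V_k(c)$. The sequence was arbitrary, so
\[
\liminf_{t\to+\infty}T^{-1}\log\sigma_k(P_t)\geq V_k(c)\qquad\text{for every }k .
\]
But $\sum_k\log\sigma_k(P_t)=0=\sum_kV_k(c)$. The lower bounds for the indices other than $k$ therefore give the matching upper bound for $k$.
\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $M_t=\bigwedge^k\Hol_t(c_\gamma)$ and $V=\sum_{j\le k}V_j(c_\gamma)=\sum_i\sum_{j\le k}v_{i,j}$. By Lemma~\ref{lem:decay}, the natural frame at the base point differs from any fixed frame by a matrix which, together with its inverse, is bounded by a power of $t$. So it suffices to use the operator norm defined by $h_t$. This norm of $M_t$ is the product of the $k$ largest singular values of $\Hol_t(c_\gamma)$.

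For each $m\geq1$, the $m$-fold iterate of $c_\gamma$ lifts to a geodesic segment in $\widetilde X$ with endpoints outside $Z$. Theorem~\ref{thm:segment} gives
\begin{equation}\label{eq:powers}
\lim_{t\to+\infty}T^{-1}\log\|M_t^m\|=mV .
\end{equation}
The case $m=1$ is the assertion about norms.

Now let $N=\binom nk$ be the size of $M_t$. The Cayley--Hamilton theorem and the bound $\Lambda(M_t)\le\|M_t\|$ give
\[
\|M_t^N\|\le\sum_{j=1}^N\binom Nj\Lambda(M_t)^j\|M_t\|^{N-j}\le2^N\Lambda(M_t)\|M_t\|^{N-1}.
\]
Hence
\[
\frac{\|M_t^N\|}{2^N\|M_t\|^{N-1}}\le\Lambda(M_t)\le\|M_t\| .
\]
By \eqref{eq:powers}, $T^{-1}\log$ of each outer term tends to $V$. This proves the assertion about spectral radii.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For any matrix $M$, the Euclidean operator norm of $\bigwedge^kM$ is $\sigma_1(M)\cdots\sigma_k(M)$, and its spectral radius is $|\lambda_1(M)\cdots\lambda_k(M)|$. Subtract the formulas of Theorem~\ref{thm:main} for $k-1$ from those for $k$.
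\end{proof}

\end{document}
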